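\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\ez}{\hat{\mathbf z}}
\newcommand{\ex}{\hat{\mathbf x}}

\begin{document}

\title{Growth of finite surface undulations at the Rosensweig instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Growth rates measured at the Rosensweig instability lie below those of linear
theory, and the difference has been ascribed to the finite size of the initial
undulation. Here finite undulations are treated analytically with the full
Navier-Stokes and magnetostatic equations, for a laterally periodic layer of
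any finite depth and positive viscosity and a nonlinear magnetization curve.
It is proved that the energy norm of every solution is bounded by a constant
times $\delta e^{\Lambda t}$, where $\delta$ is its initial value and $\Lambda$
the largest linear growth rate. Each Fourier amplitude of the surface follows
linear theory with an error of order $(\delta e^{\Lambda t})^2$. No bound on
slopes or curvatures is needed, and the surface may overhang or shed drops.
Below the linear threshold the flat surface is nonlinearly stable. A small
finite starting amplitude thus shifts the exponential stage in time without
changing its rate. About half of the gap between linear theory and the
published simulations at $20\,\%$ above threshold is due to their fixed wave
number.
\end{abstract}

\maketitle

\section{Introduction}

Aristotle warned that ``the least initial deviation from the truth is
multiplied later a thousandfold'' \cite{aristotle}. Linear stability analysis
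tells how long this multiplication takes, provided that the deviation is
infinitesimal. No experiment starts from such a state. One therefore has to
know whether a finite disturbance grows at the same rate.

For viscous flow in a fixed container the step from linear to nonlinear
instability is well understood \cite{fps}. A free surface is harder, because
the domain is itself unknown. The best-studied case is the viscous
Rayleigh-Taylor problem. Pr\"uss and Simonett \cite{ps} proved its nonlinear
instability, and Wang and Tice \cite{wt} constructed solutions that leave the
flat state at the maximal linear rate. In both works the surface is a graph
that is small together with several derivatives.

A layer of magnetic fluid in a vertical field develops peaks above a critical
induction $B_c$ \cite{cr}. The linear growth rate of this Rosensweig
instability is known for any depth and viscosity \cite{wb,lange01}. Knieling
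{\it et al.} \cite{knieling} measured it and extended the linear theory to a
nonlinear magnetization curve. At $B=1.25B_c$ their theoretical rates exceeded
the measured ones by $70\,\%$ and $35\,\%$ for two fluids. Finite-element
simulations came much closer, which they attributed to the finite starting
amplitude. Later work extended the measurements and the linear theory to very
viscous fluids \cite{lange16}. Amplitude equations have been fitted to data
\cite{grr} and derived by formal expansion near threshold \cite{bpb}. The
rigorous nonlinear results known to me concern static patterns (see, e.g.,
Refs.~\cite{gh,parini}). None of these works bounds the error of linear theory
for a growing disturbance.

This paper supplies such a bound at any distance from threshold. The error is
quadratic in the size of the disturbance, and that size is measured by the
kinetic, gravitational and surface energies alone. The result is an {\it a
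priori} estimate: it holds for every solution as long as that solution exists,
and solutions are not constructed here. Section~\ref{sec:system} gives the
equations and their linearization. The forces on a surface of arbitrary shape
are estimated in Sec.~\ref{sec:forces}, and the growth law is proved in
Sec.~\ref{sec:growth}. It is compared with the published rates in
Sec.~\ref{sec:comparison}.

\section{\label{sec:system}System and linear theory}

\subsection{Basic equations}

The fluid is incompressible, with density $\rho$ and surface tension $\sigma$,
and $g_0$ is the acceleration of gravity. The unit of length is
$(\sigma/\rho g_0)^{1/2}$, that of time is $(\sigma/\rho g_0^3)^{1/4}$, and
that of $H$, $M$ and $B/\mu_0$ is $(\rho g_0\sigma)^{1/4}\mu_0^{-1/2}$. The
scaled viscosity is $\nu>0$. All fields are periodic in the horizontal
coordinate $\mathbf x$. The cell $\T$ has area $|\T|$, and its shortest period
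is at least $1$.

The fluid fills a bounded region $\Omega(t)$ of volume $h|\T|$ above a rigid
bottom at $z=-h$. Its free surface $\Gamma(t)$ has the outer normal $\bn$. Let
$\Theta$ and $\Theta_0$ be the indicator functions of $\Omega$ and of the flat
layer $-h<z<0$. The displacement of fluid and its Fourier amplitudes are
\begin{equation}
f=\Theta-\Theta_0,\qquad \zeta_\bq=\int f\vartheta,\qquad
\vartheta=e^{-i\bq\cdot\mathbf x},\qquad q=|\bq| .
\end{equation}
Integrals without a stated domain or variable extend over $\T\times\mathbb R$,
and $\|\cdot\|$ is the $L^2$ norm. If $\Gamma$ is a graph, $\zeta_\bq$ is the
Fourier integral of its height.

The magnetization is $\mathbf M=M(H)\mathbf H/H$ with $M'\ge0$. The map
$\mathbf H\mapsto\mathbf M$ is assumed to have bounded first and second
derivatives, as is the case for the linear and the Langevin law. For $t\ge0$
the applied induction $B_0\ez$ is constant. In the flat layer $H_0+M_0=B_0$
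with $M_0=M(H_0)>0$. The chord and differential permeabilities are
$\mu_c=1+M_0/H_0$ and $\mu_d=1+M'(H_0)$. Since $\mathbf H$ is a gradient, the
field disturbances can be written as
\begin{equation}
\be=\mathbf H-(B_0-M_0\Theta)\ez=\nabla\psi+M_0f\ez,\qquad
\bb=\mathbf B-B_0\ez,\qquad \nabla\cdot\bb=0 .
\label{fields}
\end{equation}
By Taylor's theorem, for all values of $\be$,
\begin{equation}
\bb_\perp=\mu_c^{\Theta}\be_\perp+O(|\be|^2),\qquad
b_z=\mu_d^{\Theta}e_z+O(|\be|^2),
\label{const}
\end{equation}
where $\mu^\Theta$ equals $\mu$ in the fluid and $1$ outside. Write
$\bb=\partial W/\partial\be$ with $W=0$ at $\be=0$. Then $W$ is convex and
$|\be|^2/2\le W\le C|\be|^2$. The potential $\psi$ is determined by
\begin{equation}
D=\min_{\psi}\int W(\Theta,\nabla\psi+M_0f\ez),
\label{D}
\end{equation}
and $D\ge0$ is the magnetic energy released by the deformation. The kinetic,
gravitational, surface and dissipated energies are
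\begin{equation}
K=\frac12\int_\Omega|\bu|^2,\qquad G=\int zf=\int|z||f|,\qquad
S=|\Gamma|-|\T|,\qquad V=2\nu\int_0^t\!\!\int_\Omega|\eps(\bu)|^2 ,
\end{equation}
where $\eps(\bu)$ is the symmetric part of the velocity gradient. Put $P=G+S$
and $N=K+P$. The size of a disturbance is its energy norm $\sqrt N$.

The equations of motion \cite{knieling} are used as balance laws:
\begin{align}
\frac{d}{dt}\int_\Omega\theta&=\int_\Omega\bu\cdot\nabla\theta,\label{kin}\\
\frac{d}{dt}\int_\Omega\bu\cdot\bphi&=\int_\Omega\big[\bu\cdot\partial_t\bphi
+\bu\cdot(\bu\cdot\nabla)\bphi-2\nu\,\eps(\bu):\eps(\bphi)\big]+F(\bphi),
\label{mom}\\
N(t)-D(t)+V(t)&\le N(0)-D(0),\label{energy}
\end{align}
with the gravitational, capillary and magnetic force
\begin{equation}
F(\bphi)=-\int_\Omega\varphi_z+\int_\Gamma\bn\cdot\eps(\bphi)\bn
-\int\mathbf H\cdot(\mathbf B\cdot\nabla)\bphi .
\label{F}
\end{equation}
Here $\theta(\mathbf x,z)$ is any smooth function, and $\bphi$ is any
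solenoidal field that is $C^1$ for $z\ge-h$ and vanishes for $z\le-h$ and for
large $z$. Equation~(\ref{mom}) is the Navier-Stokes equation multiplied by
$\bphi$ and integrated with the stress condition on $\Gamma$; all isotropic
stresses drop out. The last term of $F$ is the derivative of $D$ along the flow
$\bphi$, so classical solutions obey (\ref{energy}) with equality.

A {\it solution} is any motion that satisfies (\ref{kin})--(\ref{energy}) in
time-integrated form and has the following properties at $t=0$ and at almost
every later time. The surface $\Gamma$ is Lipschitz and lies in $z>-h$, and
$\bu\in H^1(\Omega)$ is solenoidal and vanishes at the bottom. Statements below
refer to these times. No Lipschitz constant of $\Gamma$ enters the estimates,
and $\Gamma$ need be neither a graph nor connected.

Wave numbers will be taken from a compact interval $I=[q_1,q_2]$ with $q_1>0$,
and $\Lambda>0$ will be an upper bound for the linear growth rates in the cell.
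Unless stated otherwise, constants $C$ and those implied by $\lesssim$ depend
only on the magnetization law and on $B_0$, $h$, $\nu$, $I$ and $\Lambda$. They
depend neither on the solution nor on the cell.

\subsection{\label{sec:linear}Growth of an infinitesimal undulation}

A profile $w(z)$ defines the solenoidal field
$\bphi[w]=q^{-2}w'\nabla\vartheta+w\vartheta\ez$. Its inertia and friction are
given by the forms
\begin{equation}
(w,v)=\int_{-h}^0\Big(wv+\frac{w'v'}{q^2}\Big)dz,\qquad
d(w,v)=\nu\int_{-h}^0\Big[4w'v'+\frac{(w''+q^2w)(v''+q^2v)}{q^2}\Big]dz .
\end{equation}
The first is the scalar product of $\mathcal H=\{w\in H^1:w(-h)=0\}$. The
second is coercive on $\{w\in H^2:w(-h)=w'(-h)=0\}$. It defines a self-adjoint
operator $A\ge c_0>0$ in $\mathcal H$ with compact inverse. Let
$g\in\mathcal H$ be given by $(g,v)=v(0)$.

The linear force per unit surface displacement is
\begin{equation}
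\gamma(q)=M_0^2\lambda q-1-q^2,\qquad
\lambda=\frac{1+\bar\mu T}{2+(\bar\mu+1/\bar\mu)T},
\label{gamma}
\end{equation}
with $\bar\mu=\sqrt{\mu_c\mu_d}$ and $T=\tanh(qh\sqrt{\mu_c/\mu_d})$
\cite{knieling,lange16}; it is recovered in Sec.~\ref{sec:total}. A unit
undulation released from rest has an amplitude $\eta(t)$ and a velocity
$\gamma\bphi[w(t)]$ that obey
\begin{equation}
\dot\eta=\gamma(g,w),\qquad \dot w+Aw=\eta g,\qquad (\eta,w)|_{t=0}=(1,0).
\label{lin}
\end{equation}

For $\gamma>0$ the generator of (\ref{lin}) is self-adjoint for the squared
norm $\eta^2+\gamma(w,w)$. Its quadratic form $2\gamma\eta(g,w)-\gamma d(w,w)$
takes positive values but is negative definite on the subspace $\eta=0$. Hence
there is exactly one positive eigenvalue $\omega(q)$, its eigenvector has
$\eta\ne0$, and all other eigenvalues are negative. This $\omega(q)$ is the
usual normal-mode growth rate. The spectral expansion of $\eta(t)$ has
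nonnegative weights with sum one, so
\begin{equation}
0\le\eta(t)-c\,e^{\omega t}\le1-c,\qquad 0<c=c(q)\le1 .
\label{eta}
\end{equation}
For $\gamma\le0$ put $\omega=0$. Then $\eta^2+|\gamma|(w,w)$ does not increase.
In all cases $|\eta|\le e^{\Lambda t}$.

The regularity of $w$ will also be needed. From (\ref{lin}),
\[
w=\int_0^te^{-(t-s)A}g\,\eta(s)\,ds,\qquad
\dot w=e^{-tA}g+\int_0^te^{-(t-s)A}g\,\dot\eta(s)\,ds .
\]
The spectral theorem gives $\|e^{-tA}g\|_{H^1}\lesssim e^{-c_0t}$ and
$\|e^{-tA}g\|_{H^2}\lesssim t^{-1/2}e^{-c_0t/2}$. This bounds in turn $w$,
$\dot\eta$ and $\dot w$. In strong form, with $\bphi=\bphi[w]$, the second
equation of (\ref{lin}) reads
\begin{equation}
\dot\bphi=\nabla\cdot[2\nu\eps(\bphi)-\Pi\vartheta\mathbf 1],\qquad
[2\nu\eps(\bphi)-\Pi\vartheta\mathbf 1]\ez=\eta\vartheta\ez\quad\text{at }z=0 .
\label{stokes}
\end{equation}
The pressure is harmonic, so $\Pi(z)$ is a combination of $e^{\pm qz}$. The
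vertical component, $\nu(w''-q^2w)=\dot w+\Pi'$, bounds first $\Pi$ and then
the higher derivatives of $w$. With
$\|w'''\|_\infty^2\lesssim\|w\|_{H^3}\|w\|_{H^4}$ one obtains
\begin{equation}
\begin{gathered}
\|w\|_{H^3}+\|\dot w\|_{H^1}+\|\Pi\|_{H^2}\lesssim e^{\Lambda t},\qquad
\|w\|_{H^4}+\|\dot w\|_{H^2}\lesssim(1+t^{-1/2})e^{\Lambda t},\\
\|w'''\|_\infty\lesssim(1+t^{-1/4})e^{\Lambda t}.
\end{gathered}
\label{reg}
\end{equation}

Continue $w$ by zero below the bottom. Continue $w$ and $\tilde\Pi=\Pi+\eta$ to
$z>0$ by a fixed linear extension that is bounded in $H^1,\dots,H^4$ and
vanishes for $z\ge1$. The prediction of linear theory for given initial data is
then
\begin{equation}
\zeta_\bq^{\rm lin}(t)=\eta(t)\,\zeta_\bq(0)
+\int_{\Omega(0)}\bu(0)\cdot\bphi[w(t)] .
\label{zlin}
\end{equation}
The second term is the response to an initial velocity, expressed by
reciprocity. It is absent for a start from rest.

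\section{\label{sec:forces}Forces on a surface of arbitrary shape}

In this section time is fixed and nothing is assumed to be small. Let
$\ell(\mathbf x)=\int|f|\,dz$. Three elementary relations are
\begin{equation}
\int_\T\ell^2\le4G,\qquad
S=\int_\Gamma(1-n_z)=\frac12\int_\Gamma|\bn-\ez|^2,\qquad
\int_\Gamma\min(z^2,1)\le2G+S .
\label{geom}
\end{equation}
The first follows from $\int|z||f|\,dz\ge\ell^2/4$. The second follows from
$\int_\Gamma n_z=|\T|$; this use of the area to control the tilt is familiar
from relative-energy estimates for interfaces \cite{fh}. For the third, write
$1=n_z+(1-n_z)$ and use the divergence theorem on the first part. Below,
$|m|_1=\sup|m|+\sup|\nabla m|$.

\subsection{Magnetic energy}

Let $\hat f(\bq,k)=\int f\vartheta e^{-ikz}$. By Parseval's identity and
(\ref{geom}),
\begin{equation}
|\T|^{-1}\sum_\bq|\hat f(\bq,k)|^2\le4G\qquad\text{for every }k .
\label{parseval}
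\end{equation}
The number of wave vectors with $q\le q_2$ is at most $C|\T|$, as Parseval's
identity for the indicator of a small disk shows. Therefore
\begin{equation}
\|\zeta\|_I^2:=|\T|^{-1}\sum_{q\in I}|\zeta_\bq|^2
\lesssim\max_{q\in I}|\zeta_\bq|^2 .
\label{band}
\end{equation}

Replacing $W$ by $C|\be|^2$ in (\ref{D}) and minimizing gives
\[
D\lesssim\frac1{|\T|}\sum_\bq\int\frac{dk}{2\pi}\,
\frac{q^2}{q^2+k^2}|\hat f|^2=J_1+J_2 .
\]
Here $J_1$ contains the extra factor $1-e^{-s_0(q^2+k^2)}$ and $J_2$ the factor
$e^{-s_0(q^2+k^2)}$. Such a splitting by the heat kernel is a standard route to
interpolation inequalities \cite{ledoux}.

Let $U_s=e^{s\Delta/2}(f+1_{z<0})$. Then
$J_1=\int_0^{s_0}\|\nabla_\perp U_s\|^2ds$. Since $U_s$ is a smoothed indicator
function, $|\nabla U_s|\lesssim s^{-1/2}$. Its gradient is the smoothed surface
measure $-\bn\,d\Gamma$, so that
$\int(|\nabla U_s|+\partial_zU_s)\le\int_\Gamma(1-n_z)=S$. The identity
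\[
|\nabla_\perp U_s|^2=(|\nabla U_s|-\partial_zU_s)(|\nabla U_s|+\partial_zU_s)
\]
now yields $J_1\lesssim\sqrt{s_0}\,S$. From (\ref{parseval}),
$J_2\lesssim G/\sqrt{s_0}$. Optimizing $s_0$ gives
\begin{equation}
\|\be\|^2+\|\bb\|^2\lesssim D\lesssim\sqrt{GS}\le P .
\label{D1}
\end{equation}

Alternatively, fix $s_0$ so small that $J_1$ contributes at most $S/2$ to the
bound on $D$. The modes with $q<q_1$ contribute at most $2q_1G$ to $J_2$, and
those with $q>q_2$ at most $Cs_0^{-1/2}e^{-s_0q_2^2}G$. For a large enough
interval $I$ they add at most $G/2$ to the bound on $D$. For the remaining
modes, at most $C|\T|$ in number, use $|\hat f(\bq,k)-\zeta_\bq|\le|k|G$. Thus
\begin{equation}
D\le\tfrac12P+C\|\zeta\|_I^2+CG^2 .
\label{D2}
\end{equation}
From now on $I$ is taken at least this large.

\subsection{Stresses at the surface}

Let $\tau$ be a symmetric Lipschitz tensor field on $z\ge-h$ that vanishes for
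$z\ge1$ and has $\tau\ez=0$ at $z=0$. Such a stress does no work on a flat
surface. On an arbitrary surface, for every $\bv\in H^1(\Omega)$ that vanishes
at the bottom,
\begin{equation}
\Big|\int_\Gamma\bv\cdot\tau\bn\Big|\lesssim|\tau|_1\sqrt P\,
\big(\|\bv\|_{L^2(\Omega)}+\|\eps(\bv)\|_{L^2(\Omega)}\big).
\label{trace}
\end{equation}
The trace and Korn inequalities do not give this, because their constants
depend on the shape of $\Omega$. The proof works instead along straight lines,
a device from the theory of functions of bounded deformation \cite{acd,ccf}.

Fix six unit vectors $\xi_j$ with $\xi_j\cdot\ez\ge1/2$ such that the
$\xi_j\otimes\xi_j$ span the symmetric tensors. Write
$\tau=\sum_j\tau_j\,\xi_j\otimes\xi_j$ and $v_j=\bv\cdot\xi_j$. Then
\begin{equation}
\bv\cdot\tau\bn=\sum_j\tau_jv_j\,(\xi_j\cdot\bn),\qquad
\xi_j\cdot\nabla v_j=\xi_j\cdot\eps(\bv)\xi_j .
\label{slices}
\end{equation}
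Almost every line that starts at the bottom in the direction $\xi_j$ crosses
$\Gamma$ an odd number of times, alternately leaving and entering the fluid.
Call it simple if it crosses once and multiple otherwise. Let $\Gamma_j$ be the
part of $\Gamma$ on multiple lines, and let $\Gamma_*$ be the part where
$|\bn-\ez|\ge1/4$. By (\ref{geom}), $|\Gamma_*|\le32S$.

At an entry point $\xi_j\cdot\bn<0$, so entry points lie in $\Gamma_*$. They
make up at least a third of the crossings of any multiple line. By the area
formula the multiple lines therefore have a cross section of at most
$|\Gamma_*|$, and $\int_{\Gamma_j}|\xi_j\cdot\bn|\le3|\Gamma_*|$. Outside
$\Gamma_*$ one has $\xi_j\cdot\bn\ge1/4$. Hence the set
$\Gamma_b=\Gamma_*\cup\Gamma_1\cup\dots\cup\Gamma_6$ has area $\lesssim S$.
Integration along the simple lines gives
\begin{equation}
\int_{(\Gamma\setminus\Gamma_j)\cap\{z<1\}}|v_j|^2\,|\xi_j\cdot\bn|
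\lesssim\|\eps(\bv)\|^2_{L^2(\Omega)} .
\label{simple}
\end{equation}

There are three contributions to (\ref{trace}).

(i) The integral of the $j$th term of (\ref{slices}) over $\Gamma_j$ equals the
integral of $\xi_j\cdot\nabla(\tau_jv_j)$ over the fluid on multiple lines.
Below $z=1$ this region has volume $\lesssim S$, and the Cauchy-Schwarz
inequality gives the required bound.

(ii) The integral of the $j$th term over $\Gamma_b\setminus\Gamma_j$ is bounded
by means of (\ref{simple}) and $|\Gamma_b|\lesssim S$.

(iii) On $\Gamma\setminus\Gamma_b$, Eq.~(\ref{simple}) controls all six $v_j$,
and hence $\bv$, in $L^2$ below $z=1$. Moreover
$|\tau\bn|\lesssim|\tau|_1[\min(|z|,1)+|\bn-\ez|]$, and the bracket has $L^2$
norm $\lesssim\sqrt P$ by (\ref{geom}).

This proves (\ref{trace}).

\subsection{Field in the displaced volume}

Next it is shown that, for every bounded Lipschitz function $m(\mathbf x,z)$,
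\begin{equation}
\Big|\int fm\,b_z\Big|+\Big|\int fm\,\be_\perp\Big|\lesssim|m|_1P .
\label{thin}
\end{equation}
For a small undulation the Cauchy-Schwarz inequality would give only $P^{3/4}$.
The gain comes from the field equations.

Let $|m|_1=1$, and remove the smooth part of the potential by setting
\[
\tilde\psi=\psi-e^{\Delta/2}\psi,\qquad
\tilde\be=\nabla\tilde\psi+M_0f\ez=\be-e^{\Delta/2}(\be-M_0f\ez).
\]
The Fourier transform of $\tilde\psi$ is bounded by
$C(|\hat\be|+|\hat f|)/\sqrt{1+k^2}$. Equations (\ref{parseval}) and (\ref{D1})
thus give $\|\tilde\psi\|+\|\tilde\be\|\lesssim\sqrt P$. Since
$\nabla\cdot\bb=0$,
\[
M_0\int fm\,b_z=\int m\,\bb\cdot(\tilde\be-\nabla\tilde\psi)
=\int m\,\bb\cdot\tilde\be+\int\tilde\psi\,\bb\cdot\nabla m=O(P).
\]

For a horizontal component write $e_x=e^{\Delta/2}e_x+\partial_x\tilde\psi$.
The first part contributes at most $\|e^{\Delta/2}(fm)\|\,\|e_x\|\lesssim P$,
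because (\ref{parseval}) also holds for $fm$. For the second, take a smooth
cutoff $\varrho(z)$ that is supported in $(-h,1)$ and equals one near $z=0$.
Replacing $m$ by $m\varrho^2$ costs at most
$C\sqrt G\,\|\tilde e_x\|\lesssim P$. The function
$\psi_*=\tilde\psi+M_0\max(z,0)$ has the gradient $\tilde\be$ in $\Omega$, and
\[
\int fm\varrho^2\,\partial_x\tilde\psi
=\int_\Gamma m\varrho^2\psi_*n_x-\int f\varrho^2\psi_*\,\partial_xm .
\]
The surface term is $O(P)$ by (\ref{trace}) with $\bv=\varrho\psi_*\ex$ and
$\tau=m\varrho\,\ex\otimes\ex$. The volume term is bounded by
$CG+C\int_\T\ell\sup_z|\tilde\psi|$. On each vertical line
$\sup_z|\tilde\psi|\lesssim\|\tilde\psi\|_{L^2_z}+\|\tilde e_z\|_{L^2_z}+\ell$,
so this term is $O(P)$ as well. This proves (\ref{thin}).

\subsection{\label{sec:total}Total force}

Let $q\in I$, and let $w\in H^3(-h,\infty)$ satisfy $w(-h)=w'(-h)=0$ and vanish
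for $z\ge1$. Then the force differs from its linearization by at most a
multiple of the energy:
\begin{equation}
\big|F(\bphi[w])-\gamma(q)\,w(0)\,\zeta_\bq\big|\lesssim\|w\|_{H^3}P .
\label{force}
\end{equation}
In the proof $\|w\|_{H^3}=1$, and $\simeq$ denotes equality up to $O(P)$.

{\it Gravity.} Since $|w(z)-w(0)|\lesssim|z|$,
\begin{equation}
\int_\Omega w\vartheta=\int fw\vartheta\simeq w(0)\zeta_\bq .
\label{grav}
\end{equation}

{\it Surface tension.} Expansion about $\bn=\ez$ gives
$\bn\cdot\eps(\bphi)\bn=\mathbf Y\cdot\bn+O(|\bn-\ez|^2)$, where
\[
\mathbf Y=2\eps(\bphi)\ez-\eps_{zz}(\bphi)\ez
=(w+q^{-2}w'')\nabla\vartheta+w'\vartheta\ez .
\]
This field has no flux through the bottom, and
$\nabla\cdot\mathbf Y=-q^2w\vartheta$. By (\ref{geom}) and (\ref{grav}) the
capillary force is $\simeq-q^2w(0)\zeta_\bq$.

{\it Magnetic force.} Insert (\ref{fields}) into the last term $F_m$ of
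(\ref{F}). The integrals $\int\mathbf H\cdot\partial_z\bphi$ and
$\int\bb\cdot\nabla\varphi_z$ vanish, since each pairs a gradient with a
solenoidal field. There remains
\[
F_m=M_0\int\Theta\,\bb\cdot\nabla(w\vartheta)-\int\be\cdot(\bb\cdot\nabla)\bphi,
\]
and the last integral is $O(P)$ by (\ref{D1}).

By (\ref{const}), all field components are linear in $\be_\perp$ and $b_z$ up
to $O(|\be|^2)$. Replacing $\Theta$ by $\Theta_0$ changes the coefficients by
multiples of $f$, and by (\ref{thin}) this costs only $O(P)$. Define
$E(z)=\int_\T\be_\perp\cdot\nabla\vartheta$ and $\beta(z)=\int_\T b_z\vartheta$.
Let $R(z)$ and $Q(z)$ be Lipschitz functions that decay exponentially together
with their derivatives. Then
\begin{align}
\int\Theta_0\,(\mu_cEw+\beta w')\,dz&\simeq F_m/M_0,\label{m1}\\
\int(\mu_c^{\Theta_0}ER+\beta R')\,dz&\simeq0,\label{m2}\\
\int(q^{-2}EQ'+\mu_d^{-\Theta_0}\beta Q)\,dz&\simeq M_0Q(0)\zeta_\bq .\label{m3}
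\end{align}
Equation~(\ref{m2}) expresses $\int\bb\cdot\nabla(R\vartheta)=0$, and
(\ref{m3}) expresses $\int(\be-M_0f\ez)\cdot\bphi[Q]=0$.

Choose the decaying solution of
\begin{equation}
Q=\mu_d^{\Theta_0}p',\qquad Q'=\mu_c^{\Theta_0}q^2p\qquad(z\ne0),
\label{ode}
\end{equation}
in which $Q$ and $p$ are continuous except for the jump $p(0^-)-p(0^+)=w(0)$.
Then $R=\Theta_0w-p$ is continuous, and the left sides of (\ref{m2}) and
(\ref{m3}) add up to that of (\ref{m1}). Hence $F_m\simeq M_0^2Q(0)\zeta_\bq$.
The ratio $Q/p$ equals $q$ below the layer, and therefore
$q\bar\mu(1+\bar\mu T)/(\bar\mu+T)$ at $z=0^-$. It equals $-q$ for $z>0$. The
jump condition gives $Q(0)=q\lambda w(0)$, with $\lambda$ as in (\ref{gamma}).
Adding the three forces proves (\ref{force}).

The same calculation applies to a Hall sensor at $z_0<-h$. Put $w=0$ and give
$p$ a unit jump at $z_0$. Then (\ref{m2}) acquires the term $\beta(z_0)$, and
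the Fourier amplitude $\beta(z_0)$ of the sensor signal equals a constant times
$\zeta_\bq$, up to $O(P)$.

\section{\label{sec:growth}Growth of a finite undulation}

\subsection{The growth law}

{\bf Theorem.} {\it Let $\Lambda>0$ satisfy $\Lambda\ge\omega(q)$ for all wave
vectors of the cell. There are constants $C$ and $a_0>0$, independent of the
cell, such that every solution with $N(0)\le\delta^2$ obeys
\begin{align}
N(t)+V(t)&\le C\delta^2e^{2\Lambda t},\label{main1}\\
|\zeta_\bq(t)-\zeta_\bq^{\rm lin}(t)|&\le C\delta^2e^{2\Lambda t}
\qquad(q\in I),\label{main2}
\end{align}
as long as $\delta e^{\Lambda t}\le a_0$. With $C|\T|$ in place of $C$, both
bounds hold for every $\delta>0$ throughout the life of the solution.

If instead $\gamma(q)<0$ for all wave vectors of the cell, then
$N(t)+V(t)\le C\delta^2$ throughout the life of the solution, provided that
$\delta\le\delta_0$. Here $C$ and $\delta_0>0$ may depend on the cell.}

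The interval $I$ may be enlarged to contain any given $q>0$. Above threshold
the maximal growth rate $\omega_m=\max_q\omega(q)$ of the unbounded layer is an
admissible $\Lambda$ for every cell.

\subsection{Proof}

The first step is to use the linear solution, run backward in time, as a test
field. Fix $t$ and $q\in I$, and put
\[
X(s)=\eta(t-s)\,\zeta_\bq(s)+\int_{\Omega(s)}\bu(s)\cdot\bphi[w(t-s)] .
\]
Then $X(0)=\zeta^{\rm lin}_\bq(t)$, and $X(s)\to\zeta_\bq(t)$ as $s\to t$. With
all linear quantities taken at time $t-s$, define
\[
\tau=2\nu\eps(\bphi)-\tilde\Pi\vartheta\mathbf 1,\qquad
\mathbf r=\dot\bphi-\eta\nabla\vartheta-\nabla\cdot\tau .
\]
Since $\bu$ is solenoidal, $2\nu\eps(\bu):\eps(\bphi)=\nabla\bu:\tau$.
Equations (\ref{kin}), (\ref{mom}) and (\ref{lin}) and the divergence theorem
give the identity
\begin{equation}
\frac{dX}{ds}=\big[F(\bphi)-\gamma\,w|_{z=0}\,\zeta_\bq\big]
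+\int_\Omega\bu\cdot(\bu\cdot\nabla)\bphi
-\int_\Gamma\bu\cdot\tau\bn-\int_\Omega\bu\cdot\mathbf r .
\end{equation}

By (\ref{force}) and (\ref{reg}) the first two terms are
$\lesssim e^{\Lambda(t-s)}N$. By (\ref{stokes}), $\tau\ez=0$ at $z=0$, so
(\ref{trace}) bounds the third term by
\[
C[1+(t-s)^{-1/4}]\,e^{\Lambda(t-s)}\sqrt P\,\big(\sqrt K+\dot V^{1/2}\big).
\]
Again by (\ref{stokes}), $\mathbf r$ vanishes for $-h<z\le0$. Its $z$
derivative is bounded in $L^2_z$ by (\ref{reg}). Hence
$|\mathbf r|\lesssim[1+(t-s)^{-1/2}]e^{\Lambda(t-s)}\sqrt z$ for $z>0$, and
$\int_{\Omega\cap\{z>0\}}|\bu|\sqrt z\le\sqrt{2KG}$. Young's inequality and
integration over $s$ now give
\begin{equation}
|\zeta_\bq(t)-\zeta_\bq^{\rm lin}(t)|\lesssim\int_0^te^{\Lambda(t-s)}
\Big\{\big[1+(t-s)^{-1/2}\big]N(s)+\dot V(s)\Big\}\,ds .
\label{duhamel}
\end{equation}

The second step closes this estimate with the energy inequality. It follows the
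bootstrap scheme of Guo and Strauss \cite{gs}, with the physical energy in
place of a Sobolev norm of high order. Put $Z=N+V$. By (\ref{energy}),
$Z\le\delta^2+D$. Equations (\ref{D1}) and (\ref{D2}) then give, respectively,
\begin{equation}
Z\lesssim\delta^2+G,\qquad Z\lesssim\delta^2+\|\zeta\|_I^2+G^2 .
\label{Z}
\end{equation}
Define
\[
a(t)=\delta e^{\Lambda t},\qquad
y(t)=\sup_{s\le t}\frac{G(s)+\delta^2}{a(s)^2}.
\]
Equation~(\ref{kin}) with $\theta=z$ shows that $G$, and hence $y$, is
continuous. Also $y(0)\le2$.

The first bound in (\ref{Z}) gives $Z(s)\lesssim y(t)a(s)^2$ for $s\le t$.
Insert this into (\ref{duhamel}) and integrate the term with $\dot V$ by parts.
The result is
\begin{equation}
|\zeta_\bq(t)-\zeta^{\rm lin}_\bq(t)|\lesssim y(t)\,a(t)^2 .
\label{err}
\end{equation}
The fields $\bphi[w]$ of different $\bq$ are orthogonal. Bessel's inequality,
(\ref{parseval}) and (\ref{reg}) therefore give
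$\|\zeta^{\rm lin}\|_I\lesssim a$. By (\ref{band}) and (\ref{err}),
$\|\zeta\|_I\lesssim a+ya^2$. The second bound in (\ref{Z}) and the
monotonicity of $y$ and $a$ now yield
\[
y(t)\le C_0\,[1+y(t)^2a(t)^2]
\]
with some $C_0\ge2$. While $a\le a_0=1/(4C_0)$, this excludes the value
$y=2C_0$. By continuity $y<2C_0$, which proves (\ref{main1}) and (\ref{main2})
in that range.

For $a>a_0$, take $\psi=0$ in (\ref{D}). This gives
$D\lesssim\int_\T\ell\lesssim\sqrt{|\T|G}$, so that
$Z\lesssim\delta^2+|\T|\lesssim|\T|a^2$. Thus (\ref{main1}) holds at all times
with the constant $C|\T|$, and (\ref{duhamel}) gives (\ref{main2}).

Finally, let $\gamma<0$ for all wave vectors of the cell. The generator of
(\ref{lin}) is a bounded perturbation of $\mathrm{diag}(0,-A)$, so its
semigroup is analytic and its spectrum is discrete. The quantity
$\eta^2+|\gamma|(w,w)$ decreases at the rate $2|\gamma|d(w,w)$. An eigenvalue
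with nonnegative real part would require $w=0$ and then $\eta=0$. Hence $\eta$
decays exponentially for each of the finitely many modes with $q\in I$.
Equations (\ref{reg}) and (\ref{duhamel}) then hold with a small negative
$\Lambda$, and the right side of (\ref{duhamel}) is at most
$C\sup_{s\le t}Z(s)$. The bootstrap applies with the constant $a=\delta$. This
completes the proof.

\subsection{The observed growth rate}

Let $\Lambda$ be the largest growth rate in the cell, attained at $\bq$. Let the
fluid start from rest with $|\zeta_\bq(0)|\ge\alpha\delta$ for some fixed
$\alpha>0$. The initial shape is otherwise arbitrary. Equations (\ref{eta}) and
(\ref{main2}) give
\begin{equation}
\zeta_\bq(t)=c\,\zeta_\bq(0)\,e^{\Lambda t}
\big[1+O(e^{-\Lambda t})+O(\delta e^{\Lambda t})\big],
\label{law}
\end{equation}
with constants that also depend on $\alpha$ and $c(q)$. Where both corrections
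are small, the rate observed between two times is
\begin{equation}
\frac1{t_2-t_1}\ln\left|\frac{\zeta_\bq(t_2)}{\zeta_\bq(t_1)}\right|
=\Lambda+\frac{O(e^{-\Lambda t_1})+O(\delta e^{\Lambda t_2})}{t_2-t_1}.
\label{rate}
\end{equation}
The first correction is the linear start-up transient. The second is nonlinear,
and it is set by the amplitude at the {\it end} of the observation.

For a small fixed $a_1$ and $\delta<a_1$, the amplitude at
$t=\Lambda^{-1}\ln(a_1/\delta)$ is at least
$c\alpha a_1-Ca_1^2\ge c\alpha a_1/2$. Every such solution that lives until
this time has therefore left a fixed neighborhood of the flat state. By
(\ref{main1}) it cannot have done so earlier by more than a bounded time.

\section{\label{sec:comparison}Comparison with numerical and experimental
results}

The simulations of Ref.~\cite{knieling} use one hexagonal cell with the
critical wave number $q=1$ at every scaled induction $\hat B=B/B_c-1$. The
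linear theory to which they were compared gives $\omega_m$, which belongs to a
larger wave number. The authors point out this choice of cell. They also note
that the fitted rate did not depend on the starting height, in line with
Eq.~(\ref{law}).

Regarded as periodic, this cell admits only $q=1,\sqrt3,2,\dots$. By
(\ref{rate}), the rate at small amplitude is the largest $\omega$ among these.
For the fluid EMG 909 the depth is $h=3.2$, so $\tanh h=0.997$ and the
deep-layer relation suffices:
\begin{equation}
(\omega+2\nu q^2)^2-4\nu^2q^4\sqrt{1+\omega/(\nu q^2)}=q\,\gamma(q),\qquad
\lambda=\frac{\bar\mu}{1+\bar\mu}.
\label{deep}
\end{equation}
The published material data give $\nu=0.0216$. The Langevin law, with
saturation $10.92$\,kA/m and initial susceptibility $0.65$, gives
$B_c=24.8$\,mT. Table~\ref{tab} lists the resulting rates. In its range $q=1$
is the fastest mode of the cell; at $\hat B=0.2$ the next one has
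$\omega(\sqrt3)=0.55$.

\begin{table}[h]
\caption{\label{tab}Scaled growth rates for EMG 909. Rows marked with an
asterisk are evaluated from the fits in Table~I of Ref.~\cite{knieling}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\hat B$ & 0.05 & 0.10 & 0.20\\
$M_0^2\lambda$ & 2.120 & 2.234 & 2.448\\
\hline
Maximal linear rate $\omega_m$ ($*$) & 0.32 & 0.49 & 0.74\\
Rate of the cell, $\Lambda=\omega(1)$ & 0.31 & 0.45 & 0.63\\
Model estimate of the fitted rate, $0.925\,\Lambda$ & 0.29 & 0.42 & 0.59\\
Simulation ($*$) & 0.27 & 0.38 & 0.53\\
Experiment ($*$) & 0.28 & 0.37 & 0.47\\
\end{tabular}
\end{ruledtabular}
\end{table}

At $\hat B=0.2$ the excess of theory over simulation drops from $40\,\%$ to
$20\,\%$ when $\omega_m$ is replaced by the rate of the cell. This half of the
gap is a linear effect.

The published rates come from exponential fits that extend to the inflection
point of the amplitude curve. There the second correction in (\ref{rate}) need
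not be small. The following estimate of its size rests on a model and is not
part of the theorem. Take $\ddot\zeta=\Lambda^2\zeta-\zeta^3$, which neglects
friction and the quadratic coupling of hexagons. The solution that emerges from
zero is a hyperbolic secant. With the time $s\le0$ counted from the inflection
point, it is proportional to $\sum_{j\ge0}(-r)^je^{(2j+1)\Lambda s}$, where
$r=3-2\sqrt2$. A least-squares fit by a multiple of $e^{\kappa\Lambda s}$
requires
\begin{equation}
\sum_{j\ge0}(-r)^j\,\frac{2j+1-\kappa}{(2j+1+\kappa)^2}=0,\qquad
\kappa\approx0.925 .
\end{equation}
This reduction persists however small the starting amplitude is. It leaves an
excess of $7$--$11\,\%$ over the simulations, and of up to $25\,\%$ over the
experiment, which is not explained here.

\section{Discussion and Conclusions}

The linear growth rate of the Rosensweig instability has been shown to govern
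the full nonlinear equations. It bounds the growth of disturbances of any size
and shape. It is attained by every disturbance of small energy that starts from
rest and contains a fixed fraction of the fastest mode. The error is of second
order, as are the first terms that linear theory neglects in a formal
expansion. Sharp spikes, overhangs, drops and bubbles enter the bound only
through their energy. The stability below threshold is compatible with the
known hysteresis of hexagons \cite{grr}, since $\delta_0$ may shrink as the
threshold is approached.

The result changes the reading of Ref.~\cite{knieling}. A small finite starting
amplitude cannot by itself lower the rate of the exponential stage. The
available wave numbers and the limits of the fitting range can.
Equation~(\ref{law}) also suggests a measurement that needs no fit. If the
initial undulation is reduced by a factor $n$, a fixed small amplitude is
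reached later by $\Lambda^{-1}\ln n$, up to the corrections displayed there.

Three limitations remain. First, the existence of solutions is assumed, whereas
Refs.~\cite{ps,wt} also construct them for their smooth nonmagnetic problems.
Second, the constants have not been evaluated, so the theorem gives no number
for the deviation at the inflection point. Third, the side wall of a real
vessel and the field gradient near it are not included, and they may account
for the remaining difference from the experiment. On the other hand, the proof
uses only the structure of the field equations. It applies unchanged to an
uncharged, perfectly insulating dielectric liquid in a normal electric field.

\end{document}
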